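\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\spn}{\operatorname{sp}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tG}{\widetilde{\mathcal{G}}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ppad}{\mathsf{PPAD}}
\newcommand{\Eq}{\mathsf{Eq}}

\title{The Sample Complexity of Stationary Equilibria\\ in General-Sum Stochastic Games}
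\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, how many calls to a generative model are needed to learn a stationary Nash equilibrium (NE) of a general-sum stochastic game with $K$ pairs of a state and a joint action.
First, we show that $\tO(K(1-\gamma)^{-3}\eps^{-2})$ samples suffice in $\gamma$-discounted games, for any number of players and every $\eps\le(1-\gamma)^{-1}$. This matches the lower bound for a single agent.
Second, we show that $\tO(K\tmix\eps^{-2})$ samples suffice in average-reward games with mixing time $\tmix$.
Third, we show that solving the empirical game does not achieve these rates: it can fail unless the number of samples per pair is linear in the number of states. This refutes a guarantee stated in earlier work.
Our algorithm repeatedly solves a hypothesis game and corrects its transitions through a cascade of sample batches. The main technical step is a variance-sensitive error bound for value functions that may depend on the hypothesis in an arbitrary way.
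\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Stochastic games~\cite{Sha53} are the standard model of multi-agent reinforcement learning, and stationary NE, also known as Markov perfect equilibrium, is their standard solution concept. We study the statistical cost of finding one when the transitions are unknown. The learner has a \emph{generative model}~\cite{KS98}, a simulator that returns an independent next state for any given state and joint action. Throughout, $S$ is the number of states, $K$ is the number of pairs of a state and a joint action, and $H=1/(1-\gamma)$ is the effective horizon.

The single-agent problem is settled: an $\eps$-optimal policy of a Markov decision process (MDP) costs $\widetilde\Theta(KH^3/\eps^2)$ samples~\cite{AMK13,SWWYY18,AKY20,LWCC24}. This is polylogarithmic in $S$ per pair, far too few to estimate the transition probabilities. Similar bounds are known for two-player zero-sum games~\cite{SWYY20,CY21,ZKBY23}. These results rely on a unique value function that is stable under perturbations. General-sum games have no such function, and Zhang, Kakade, Ba\c{s}ar and Yang~\cite[Section 5]{ZKBY23} list near-optimal sample complexity for general-sum games, and for average rewards, among the problems left open. Estimating every transition distribution in total variation works, but costs an extra factor of $S$.

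We ask, ``\emph{is a general-sum equilibrium statistically harder to learn than an optimal policy?}'' The question has three parts.
\begin{itemize}
\item \emph{\textbf{Discounted games}: can the extra factor of $S$ be removed, with optimal dependence on $H$ and $\eps$?}
\item \emph{\textbf{Average rewards}: is the cost linear in the mixing time, as it is for MDPs?}
\item \emph{\textbf{The plug-in method}: is it enough to solve the empirical game?}
\end{itemize}

\paragraph{Discounted games:}
We give an algorithm that returns a stationary $\eps$-NE from $\tO(KH^3/\eps^2)$ samples, for every $\eps\in(0,H]$ (Theorem~\ref{thm:discounted}). It needs no uniqueness, stability or ergodicity assumption, and beyond its effect on $K$ the number of players enters only through a logarithm. The bound is optimal up to logarithmic factors, already for turn-based games (Proposition~\ref{prop:lower}).

\paragraph{Average rewards:}
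Our discounted bound improves when value functions have small span. As a consequence, $\tO(K\tmix/\eps^2)$ samples suffice in average-reward games in which every stationary strategy mixes in $\tmix$ steps (Theorem~\ref{thm:average}).

\paragraph{The plug-in method:}
Subramanian, Sinha and Mahajan~\cite{SSM23} state that an equilibrium of the empirical game, returned by an arbitrary planning oracle, already achieves the discounted rate above. We give a two-player counterexample to this statement. We also give a many-player game in which the empirical equilibrium is unique and is far from an equilibrium of the true game (Proposition~\ref{prop:plugin}). To our knowledge, Theorem~\ref{thm:discounted} is therefore the first valid bound at the optimal rate.

\paragraph{Summary and scope:}
Table~\ref{tab:summary} summarizes the results. Our algorithm is centralized and makes polynomially many calls to a solver for explicitly given games. Some such oracle is needed, since the problem is $\ppad$-hard even when the transitions are known~\cite{JMS23,DGZ23}. Optimality is in terms of $K$, which counts joint actions. We do not determine the best dependence on the individual action sets in simultaneous-move games, and we have not optimized the logarithmic factors.

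\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
Setting & Discounted & Average reward\\
\hline\hline
MDPs & $KH^3/\eps^2$ \cite{AMK13,LWCC24} & $K\tmix/\eps^2$ \cite{JS21,WBG24}\\
\hline
General-sum, total variation estimates & $KS\,\mathrm{poly}(H)/\eps^2$ & $KS\,\mathrm{poly}(\tmix)/\eps^2$\\
\hline
General-sum, this paper & $KH^3/\eps^2$ (Theorem~\ref{thm:discounted}) & $K\tmix/\eps^2$ (Theorem~\ref{thm:average})\\
\hline
\end{tabular}
\caption{Samples sufficient for a stationary $\eps$-NE, omitting logarithmic factors.}\label{tab:summary}
\end{table}

\paragraph{Paper organization:}
Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:overview} states the results and outlines the proofs, and Section~\ref{sec:related} discusses earlier work. The upper bounds are proved in Sections~\ref{sec:cascade} and~\ref{sec:equilibria}, and the negative results in Section~\ref{sec:lower}.

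\section{Preliminaries}\label{sec:prelim}

\paragraph{Games.}
A game $\calG=(n,\calS,\calA,P,r,\gamma)$ has $n$ players and a set $\calS$ of $S$ states. Player $i$ has a finite nonempty action set $\calA_{i,s}$ at state $s$, and $\calA_s=\prod_i\calA_{i,s}$. A \emph{pair} is $z=(s,a)$ with $a\in\calA_s$, so there are $K=\sum_s|\calA_s|\ge S$ pairs. At pair $z$, player $i$ receives $r_i(z)\in[0,1]$ and the next state has distribution $P_z$. The discount factor is $\gamma\in(0,1)$. A game is \emph{turn-based} if at most one player has a choice at each state.

The learner knows everything except $P$, and one \emph{sample} is an independent draw from $P_z$ for a pair $z$ of its choice. Unknown rewards are treated at the end of Section~\ref{sec:equilibria}.

\paragraph{Strategies and equilibria.}
A stationary strategy $\pi=(\pi_i)_{i\in[n]}$ gives each player a distribution over her actions at each state, and players randomize independently. It induces a transition matrix $P^\pi$, reward vectors $r_i^\pi$, and values
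\[
V_i^\pi=(I-\gamma P^\pi)^{-1}r_i^\pi\in[0,H]^{\calS}.
\]
An \emph{$i$-deviation} from $\pi$ is a stationary strategy $\sigma=(\sigma_i,\pi_{-i})$; we allow $\sigma=\pi$. We call $\pi$ an \emph{$\eps$-NE} if $V_i^\sigma(s)\le V_i^\pi(s)+\eps$ for every player $i$, $i$-deviation $\sigma$ and state $s$. A player facing stationary opponents faces an MDP, so history-dependent deviations gain nothing more~\cite{Put94}. A $0$-NE always exists~\cite{Fin64}.

\paragraph{The equilibrium oracle.}
We let $\Eq$ be any fixed map that takes an explicit game and an accuracy $\xi$ and returns a $\xi$-NE of that game. Nothing is assumed about which equilibrium it selects. When $H$ and $1/\xi$ are polynomially bounded, computing such an output is in $\ppad$~\cite{JMS23}. (That paper averages over a uniform initial state; accuracy $\xi/S$ in that sense implies accuracy $\xi$ in ours.)

\paragraph{Notation.}
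Vectors in $\R^\calS$ serve both as functions and as measures, and $\mu(u)=\sum_x\mu(x)u(x)$. Products, powers, scalar functions and inequalities of vectors are taken entrywise. We write $\spn(V)=\max V-\min V$, and $\Var_p(V)$ for the variance of $V$ under $p$. The notation $\tO$ hides powers of logarithms of the problem parameters. We use $e^t\le1+t+t^2$ for $|t|\le1$.

\section{Overview of results and techniques}\label{sec:overview}

\subsection{Sample complexity of stationary NE}

Call $B\in[1,H]$ a \emph{span bound} for $\calG$ if $\spn(V_i^\pi)\le B$ for every player $i$ and stationary strategy $\pi$. Every game has the span bound $B=H$.

\begin{theorem}[Discounted games]\label{thm:discounted}
There is an algorithm that, given a span bound $B$, an accuracy $\eps\in(0,B]$ and $\delta\in(0,1)$, draws
\[
O\!\left(\frac{BH^2}{\eps^2}\log^7\frac{2nKH^2}{\eps\delta}\right)
\]
samples from each pair and returns a stationary $\eps$-NE with probability at least $1-\delta$. In particular, $\tO(KH^3/\eps^2)$ samples suffice in every game. The algorithm makes $\tO(KBH^2/\eps^2)$ calls to $\Eq$, and otherwise uses polynomially many arithmetic operations and exponentials.
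\end{theorem}

A game has \emph{mixing time at most $\tmix$} if, for every stationary $\pi$, any two rows of $(P^\pi)^{\tmix}$ are within total variation distance $1/2$. The long-run average reward $\rho_i^\pi$ of player $i$ then does not depend on the initial state.

\begin{theorem}[Average-reward games]\label{thm:average}
Given a bound $\tmix$ on the mixing time, $\eps\in(0,1]$ and $\delta\in(0,1)$, one can use $\tO(K\tmix/\eps^2)$ samples to find a stationary $\pi$ such that, with probability at least $1-\delta$, $\rho_i^\sigma\le\rho_i^\pi+\eps$ for every player $i$ and $i$-deviation $\sigma$.
\end{theorem}

Both theorems rest on one observation. A hypothesis for the transitions does not have to be close to $P$. It only has to predict the expectations of the $n$ value vectors of its own equilibrium.

\begin{definition}[Certificate]\label{def:cert}
Let $\tP$ be a transition kernel, and let $\tG$ be $\calG$ with $P$ replaced by $\tP$. Let $\pi$ be a $\xi$-NE of $\tG$, with values $V_1,\dots,V_n$ in $\tG$. We call $(\tP,\pi)$ a \emph{$(\kappa,\xi)$-certificate} if
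\begin{equation}\label{eq:cert}
|P_z(V_i)-\tP_z(V_i)|\le\kappa\Var_{P_z}(V_i)+\xi\qquad\text{for every pair $z$ and player $i$.}
\end{equation}
\end{definition}

For vectors $V_i$ fixed in advance, Bernstein's inequality gives~\eqref{eq:cert} from $\tO(1/(\kappa\xi))$ samples per pair. The difficulty is that here the $V_i$ depend on $\tP$, through an arbitrary and possibly discontinuous equilibrium selection. Our main technical result is that this dependence costs only logarithmic factors.

\begin{theorem}[Learning a certificate]\label{thm:cert}
Let $\kappa\in(0,1/H]$, $\xi\in(0,1]$, $\delta\in(0,1)$ and $\iota=\ln(2nK/(\kappa\xi\delta))$. Algorithm~\ref{alg:cascade} draws $O(\iota^7/(\kappa\xi))$ samples from each pair, always stops after $O(K\iota^5/(\kappa\xi))$ calls to $\Eq$, and returns a $(\kappa,\xi)$-certificate with probability at least $1-\delta$.
\end{theorem}

\subsection{A cascade of sample batches}

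We describe the idea informally. A natural algorithm solves a hypothesis game, tests the resulting values against stored samples, and applies a multiplicative update whenever a test detects an error. At additive accuracy $\alpha$, each pair needs about $\alpha^{-2}\log S$ updates. Every update leaks a few bits about the stored samples to later equilibria, and paying for these bits by a union bound takes about $\alpha^{-4}$ samples.

We instead split the samples of each pair into logarithmically many batches and allow the early batches to be overfitted. Level $0$ fits a measure to batch $1$. Level $\ell\ge1$ learns weights that make batch $\ell$ imitate batch $\ell+1$. The hypothesis is the composition of these corrections.

Two consecutive batches have the same distribution. So level $\ell$ can make progress only by exploiting information that has leaked about those two batches, and such information leaks only through updates at levels $\ell-1$, $\ell$ and $\ell+1$. If $c_\ell$ counts the updates at level $\ell$, this yields
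\[
7c_\ell\le c_{\ell-1}+c_{\ell+1}+2 .
\]
The counts therefore decay geometrically, and the last level is never updated. The last batch then behaves like fresh data.

The form of the weights is what gives the variance term in~\eqref{eq:cert}. A weight may fall arbitrarily close to zero, so that overfitted samples can be discarded, but it may only slightly exceed one, so that second moments do not grow along the cascade. A small additive term supplies mass at states that the batch has missed.

\subsection{Limits of learning}

In Section~\ref{sec:lower} we include the standard matching lower bound, and we show why the empirical game cannot replace the cascade. In an MDP, the value function is only weakly correlated with the samples of any one pair. In a general-sum game, other players can reward a decision maker at exactly those successor states that were not sampled.

\section{Related work}\label{sec:related}

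\paragraph{MDPs and zero-sum games:}
The rate $KH^3/\eps^2$ and the total variance argument behind it are due to Azar, Munos and Kappen~\cite{AMK13}. Later work removed burn-in costs by variance reduction~\cite{SWWYY18} and by leave-one-out arguments~\cite{AKY20,LWCC24}, and both techniques extend to zero-sum games~\cite{SWYY20,CY21,ZKBY23}. For average-reward MDPs, Jin and Sidford~\cite{JS21} gave a reduction to discounting and an $\Omega(K\tmix/\eps^2)$ lower bound for non-adaptive sampling, which was matched in~\cite{WBG24}; span-sensitive bounds appear in~\cite{ZC24}. Section~\ref{sec:equilibria} adapts these variance and discounting arguments.

\paragraph{General-sum games:}
With a finite horizon one can work backwards and use fresh samples at every stage, which gives bounds linear in $S$ for non-stationary solutions~\cite{LCWC22}. A stationary equilibrium is a fixed point, and it admits no such ordering. The closest work on our problem is~\cite{SSM23}. Its deterministic perturbation bound involves $(P-\widehat P)\widehat V$, where $\widehat P$ is the empirical kernel and $\widehat V$ is a value vector of the empirical game. Our examples do not affect that bound. They show that this quantity need not be small at the sample sizes claimed there. Lemma~\ref{lem:onestep} below is a version of the necessary Bellman condition in~\cite{JMS23}.

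\paragraph{Adaptive data analysis:}
Updating a hypothesis only on detected errors is the idea of private multiplicative weights~\cite{HR10}. Bounding overfitting by the description length of the updates follows~\cite{DFH15,BH15}. Our potential is a capped form of the variational objective for relative entropy in~\cite{NWJ10}.

Differential privacy answers adaptive queries on a finite universe to additive accuracy $\alpha$ with $\tO(\alpha^{-3})$ samples~\cite{BNS16}, which is optimal for mechanisms that must also be accurate on the sample~\cite{LT24}. Recently, Gribelyuk et al.~\cite{GLL26} gave a hierarchical mechanism that reweights samples and improves the dependence on $\alpha$. We expect that combining it with multiplicative weights would give $\tO(KH^4/\eps^2)$ samples for our problem. We claim no novelty for the $\alpha^{-2}$ rate under additive accuracy, or for the general idea of a hierarchy of reweighted samples. The optimal dependence on $H$ and $\tmix$ comes from the variance-sensitive guarantee~\eqref{eq:cert}, which we prove from scratch.

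\section{Learning a certificate}\label{sec:cascade}

This section proves Theorem~\ref{thm:cert}. We present the algorithm, bound its number of updates, show that its last batch is not overfitted, and then derive~\eqref{eq:cert}.

\subsection{The algorithm}

For an integer $L\ge2$, the number of batches, set
\begin{equation}\label{eq:params}
\theta=\frac1{4L},\qquad \beta=\frac{\kappa}{14L},\qquad \tau=\frac{\kappa\xi}{224L^3},\qquad \eta=\frac{\tau}{8S},\qquad R=2\ln\frac2\eta .
\end{equation}
Let $L$ be the least integer $L\ge2$ for which $4^{L-1}\ge4R/\tau$. Then set
\begin{equation}\label{eq:params2}
T=\left\lceil\frac{2KLR}{\tau}\right\rceil,\qquad \Lambda=\ln\frac{18nT}{\delta},\qquad m=\left\lceil\frac{96LR\Lambda}{\tau}\right\rceil .
\end{equation}
Each of $L$, $R$ and $\Lambda$ is $O(\iota)$. Hence $Lm=O(\iota^7/(\kappa\xi))$ and $T=O(K\iota^5/(\kappa\xi))$. Note also that $R\ge2$ and $T\ge KL$. Define the weight function and its integral by
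\[
w(t)=e^{\min\{t,\theta\}},\qquad \Gamma(t)=\int_0^t w(y)\,dy .
\]

\begin{algorithm2e}[h]
\DontPrintSemicolon
\caption{Cascade for learning a certificate}\label{alg:cascade}
For each pair $z$, draw $L$ independent batches of $m$ samples from $P_z$. Let $\nu_{z,1},\dots,\nu_{z,L}$ be their empirical distributions, and put $\nu_{z,0}=0$\;
Set $v_{z,\ell}=0\in\R^\calS$ for all $z$ and $\ell\in\{0,\dots,L-1\}$\;
\For{rounds $t=1,2,\dots$}{
For each $z$, set $h_{z,0}=0$ and $h_{z,\ell+1}=w(v_{z,\ell})\,h_{z,\ell}+\eta e^{v_{z,\ell}}$ for $0\le\ell<L$. Let $\tP_z$ be $h_{z,L}$ normalized to total mass one\;\label{line:hyp}
Let $\pi=\Eq(\tG,\xi)$, and let $V_1,\dots,V_n$ be its values in $\tG$\;
For all $z,i,\ell$, set $f_{z,i}=\beta\,(V_i-\tP_z(V_i))$ and $g_{z,i,\ell}=f_{z,i}\prod_{j=\ell+1}^{L-1}w(v_{z,j})$\;\label{line:query}
\lIf{no test fires}{\Return $(\tP,\pi)$}
Take the first test that fires. If it has pair $z$, level $\ell$ and direction $u$, set $v_{z,\ell}\gets v_{z,\ell}+u$\;
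}
\end{algorithm2e}

It remains to specify the tests. A \emph{test} is a tuple $(z,\ell,i,k)$ with $0\le\ell<L$, $i\in[n]$ and $k\in\{1,2,3\}$, and the tests are ordered in a fixed way. Its \emph{direction} $u$ is $g_{z,i,\ell}$, $-g_{z,i,\ell}$ or $-g_{z,i,\ell}^2$ for $k=1,2,3$ respectively. The test \emph{fires} if
\begin{equation}\label{eq:test}
\nu_{z,\ell+1}(u)>\mu_{z,\ell}(u+u^2)+\tau,\qquad\text{where }\ \mu_{z,\ell}=w(v_{z,\ell})\,\nu_{z,\ell}+\eta e^{v_{z,\ell}} .
\end{equation}

We call $v=(v_{z,\ell})_{z,\ell}$ the \emph{configuration}. Three facts are immediate from the definitions.
\begin{enumerate}
\item Lines~\ref{line:hyp}--\ref{line:query}, and so the directions of all tests, depend only on the configuration.
\item Whether a test with pair $z$ and level $\ell$ fires depends only on the configuration and on batches $\ell$ and $\ell+1$ of $z$.
\item In every configuration $\tP$ is a transition kernel, so $V_i\in[0,H]^\calS$ and
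\begin{equation}\label{eq:small}
|f_{z,i}|\le\beta H\le\frac1{14L},\qquad |g_{z,i,\ell}|\le\frac{e^{\theta L}}{14L}\le\frac1{10L}.
\end{equation}
In particular, $g_{z,i,\ell}^2\le\theta$ and every direction satisfies $|u|\le1$.
\end{enumerate}

\subsection{A potential for each level}

For a pair $z$, a level $\ell$ and a vector $y\in\R^\calS$, define
\[
\Psi_{z,\ell}(y)=\nu_{z,\ell+1}(y)-\nu_{z,\ell}(\Gamma(y))-\eta\sum_{x\in\calS}\big(e^{y(x)}-1\big).
\]

\begin{lemma}[Progress and termination]\label{lem:progress}
If $v_{z,\ell}$ has been updated $c$ times, then
\[
c\,\tau\le\Psi_{z,\ell}(v_{z,\ell})\le2R\qquad\text{and}\qquad\max v_{z,\ell}\le R .
\]
Consequently, the algorithm makes at most $T$ updates, whatever the samples are.
\end{lemma}

\begin{proof}
We drop the index $z$. For real $t$ and $y$ we have $w(t+y)\le w(t)e^y$ if $y\ge0$, and $w(t+y)\ge w(t)e^y$ if $y\le0$. Integrating gives $\Gamma(t+u)-\Gamma(t)\le w(t)(e^u-1)$ for every real $u$. So an update in a direction $u$ satisfies
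\[
\Psi_\ell(v_\ell+u)-\Psi_\ell(v_\ell)\ge\nu_{\ell+1}(u)-\mu_\ell(e^u-1)\ge\nu_{\ell+1}(u)-\mu_\ell(u+u^2)>\tau ,
\]
by $|u|\le1$ and~\eqref{eq:test}. Since $\Psi_\ell(0)=0$ and other updates do not change $v_\ell$, the lower bound follows.

Let $M=\max v_\ell$. Since $\Gamma\ge-1$ and $\eta S\le1$,
\[
0\le\Psi_\ell(v_\ell)\le M+2-\eta e^M .
\]
If $M>R$, then $\eta e^M>2e^{M/2}\ge2+M$, a contradiction. Thus $M\le R$ and $\Psi_\ell(v_\ell)\le R+2\le2R$. Each of the $KL$ vectors is therefore updated at most $2R/\tau$ times.
\end{proof}

At levels $\ell\ge1$ the potential compares two batches with the same distribution. The next lemma shows that it is then small at any vector chosen without looking at those batches.

\begin{lemma}[Fixed vectors have small potential]\label{lem:fixed}
Let $1\le\ell<L$, and let $y\in\R^\calS$ be a fixed vector with $\max y\le R$. For every integer $c\ge0$,
\[
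\Pr\big[\Psi_{z,\ell}(y)>(c+2)\tau/8\big]\le e^{-(c+1)\Lambda}.
\]
\end{lemma}

\begin{proof}
Put $\lambda=\theta/(3R)=1/(12LR)$ and $F(t)=e^{\lambda t}+e^{-\lambda\Gamma(t)}$. We first show that $F(t)\le2$ for all $t\le R$. The derivative $F'(t)$ has the sign of
\[
\lambda\,(t+\Gamma(t))-\min\{t,\theta\}.
\]
For $t\le0$ we have $\Gamma(t)=e^t-1\ge t$, so this expression is at least $(2\lambda-1)t\ge0$. For $0\le t\le R$ we have $\Gamma(t)\le e^\theta t\le2t$, so it is at most $\theta t/R-\min\{t,\theta\}\le0$. Hence $F(t)\le F(0)=2$.

Let $p=P_z$ and $X=\nu_{z,\ell+1}(y)-\nu_{z,\ell}(\Gamma(y))$. Independence of the samples and the AM--GM inequality give
\[
\E\,e^{\lambda mX}=\Big(p(e^{\lambda y})\,p(e^{-\lambda\Gamma(y)})\Big)^m\le\Big(\frac{p(F(y))}2\Big)^{2m}\le1 .
\]
We also have $\Psi_{z,\ell}(y)\le X+\eta S=X+\tau/8$, and $\lambda m\tau/8\ge\Lambda$ by~\eqref{eq:params2}. Markov's inequality for $e^{\lambda mX}$ completes the proof.
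\end{proof}

\subsection{The last batch is not overfitted}

From now on $v$ denotes the final configuration, and $c_{z,\ell}$ is the total number of updates of $v_{z,\ell}$. We put $c_{z,L}=0$.

\paragraph{Replaying a run.}
Fix a pair $z$ and a set of its batches, which we call \emph{hidden}. Let $\omega$ denote all other samples, including all samples of other pairs. Call a test hidden if it reads a hidden batch. A \emph{record} $\mathsf r$ assigns hidden tests to some of the rounds in $\{1,\dots,T\}$, at most one to each round. We write $|\mathsf r|$ for its number of entries.

The \emph{replay} of $\mathsf r$ starts from the zero configuration and runs for at most $T$ rounds. If $\mathsf r$ assigns a test to the current round, the replay performs that test's update without checking~\eqref{eq:test}. Otherwise it performs the update of the first non-hidden test that fires, and it stops if there is none. By facts 1 and 2, its final configuration $v[\omega,\mathsf r]$ is a function of $\omega$ and $\mathsf r$ alone.

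The \emph{true record} lists the rounds in which the algorithm performed the update of a hidden test, together with those tests. For the true record we have
\begin{equation}\label{eq:replay}
v[\omega,\mathsf r]=v .
\end{equation}
This follows by induction on the rounds. In a listed round, the replay and the algorithm make the same update. In an unlisted round, either the first firing test is not hidden, so it is also the first firing non-hidden test, or no test fires and both stop. By Lemma~\ref{lem:progress}, $T$ rounds suffice.

\begin{lemma}[Geometric decay]\label{lem:decay}
With probability at least $1-\delta/9$, we have $c_{z,L-1}=0$ for every pair $z$.
\end{lemma}

\begin{proof}
Fix $z$ and $1\le\ell<L$, hide batches $\ell$ and $\ell+1$ of $z$, and condition on $\omega$. The hidden tests are those of pair $z$ at levels $\ell-1$, $\ell$ and $\ell+1$. There are at most $9n$ of them, so at most $(9nT)^c$ records have $c$ entries.

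For each record $\mathsf r$, the vector $y_{\mathsf r}=v[\omega,\mathsf r]_{z,\ell}$ is fixed, and the hidden batches are independent of $\omega$. Apply Lemma~\ref{lem:fixed} to every $\mathsf r$ with $\max y_{\mathsf r}\le R$. Except with probability
\[
\sum_{c\ge0}(9nT)^ce^{-(c+1)\Lambda}\le2e^{-\Lambda},
\]
all such records satisfy $\Psi_{z,\ell}(y_{\mathsf r})\le(|\mathsf r|+2)\tau/8$. The true record has $c_{z,\ell-1}+c_{z,\ell}+c_{z,\ell+1}$ entries. By~\eqref{eq:replay} and Lemma~\ref{lem:progress}, it satisfies $\max y_{\mathsf r}\le R$ and $\Psi_{z,\ell}(y_{\mathsf r})\ge c_{z,\ell}\,\tau$. Therefore
\begin{equation}\label{eq:rec}
7c_{z,\ell}\le c_{z,\ell-1}+c_{z,\ell+1}+2 .
\end{equation}
A union bound shows that~\eqref{eq:rec} holds for all $z$ and $1\le\ell<L$, except with probability $2KLe^{-\Lambda}\le\delta/9$.

On this event, fix $z$ and let $d_\ell=c_{z,\ell}-2/5-4^{-\ell}c_{z,0}$ for $0\le\ell\le L$. Then $d_0<0$ and $d_L<0$. Since $7\ge4+1/4$, inequality~\eqref{eq:rec} gives $7d_\ell\le d_{\ell-1}+d_{\ell+1}$ for $1\le\ell<L$. So $d$ cannot have a positive maximum. By Lemma~\ref{lem:progress} and the choice of $L$,
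\[
c_{z,L-1}\le\frac25+4^{-(L-1)}\,\frac{2R}{\tau}\le\frac25+\frac12<1 .\qedhere
\]
\end{proof}

\begin{lemma}[Accuracy of the last batch]\label{lem:last}
With probability at least $1-\delta$, for every pair $z$ and player $i$, the final vector $f=f_{z,i}$ satisfies
\begin{equation}\label{eq:last}
|\nu_{z,L}(f)-P_z(f)|\le P_z(f^2)+\tau\qquad\text{and}\qquad\nu_{z,L}(f^2)\le2P_z(f^2)+\tau .
\end{equation}
\end{lemma}

\begin{proof}
For a fixed vector $u$ with $|u|\le1$ we have $P_z(e^u)\le\exp(P_z(u+u^2))$. Markov's inequality then gives
\begin{equation}\label{eq:chernoff}
\Pr\big[\nu_{z,L}(u)>P_z(u+u^2)+\tau\big]\le e^{-m\tau}\le e^{-\Lambda}.
\end{equation}
Hide only batch $L$ of $z$, so that the hidden tests are those of pair $z$ at level $L-1$. Let $f'$ be the vector that line~\ref{line:query} computes for $(z,i)$ from the configuration $v[\omega,\emptyset]$. It is independent of the hidden batch. Applying~\eqref{eq:chernoff} to $f'$, $-f'$ and $(f')^2$, and using $(f')^4\le(f')^2$, gives~\eqref{eq:last} for $f'$. Over all $z$ and $i$, this fails with probability at most $3nKe^{-\Lambda}\le\delta/6$.

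On the event of Lemma~\ref{lem:decay}, the true record is empty for every $z$. Then $f=f'$ by~\eqref{eq:replay}.
\end{proof}

\subsection{From passed tests to a certificate}

The last ingredient is deterministic. It transfers accuracy from the last batch to the hypothesis.

\begin{lemma}[Telescoping]\label{lem:telescope}
If no test fires, then for every pair $z$ and player $i$, the vector $f=f_{z,i}$ satisfies
\[
|\nu_{z,L}(f)|\le3L\,\nu_{z,L}(f^2)+4L^2\tau .
\]
\end{lemma}

\begin{proof}
Drop the indices $z$ and $i$, and write $w_\ell=w(v_\ell)$. Then $g_{L-1}=f$ and $g_{\ell-1}=w_\ell g_\ell$. By the definitions of $h_{\ell+1}$ and $\mu_\ell$,
\[
\nu_{\ell+1}-h_{\ell+1}=(\nu_{\ell+1}-\mu_\ell)+w_\ell\,(\nu_\ell-h_\ell).
\]
We have $\nu_0=h_0=0$. Also $h_L(f)=0$, because $f$ is centered under $\tP_z$. Evaluating the identity at $g_\ell$ and summing over $\ell$ therefore gives
\begin{equation}\label{eq:tele}
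\nu_L(f)=\sum_{\ell=0}^{L-1}(\nu_{\ell+1}-\mu_\ell)(g_\ell).
\end{equation}
Put $x_\ell=\mu_\ell(g_\ell^2)$ for $\ell<L$, and $x_L=\nu_L(f^2)$. The tests with directions $\pm g_\ell$ do not fire, so
\begin{equation}\label{eq:pm}
|(\nu_{\ell+1}-\mu_\ell)(g_\ell)|\le x_\ell+\tau .
\end{equation}
The test with direction $-g_\ell^2$ does not fire either. Since $g_\ell^2\le\theta$,
\[
(1-\theta)x_\ell\le\mu_\ell(g_\ell^2-g_\ell^4)\le\nu_{\ell+1}(g_\ell^2)+\tau .
\]
For $\ell=L-1$ we have $\nu_{\ell+1}(g_\ell^2)=x_L$. For $\ell<L-1$, the bounds $w_{\ell+1}\le e^\theta$ and $w_{\ell+1}\nu_{\ell+1}\le\mu_{\ell+1}$ give
\[
\nu_{\ell+1}(g_\ell^2)=\nu_{\ell+1}(w_{\ell+1}^2g_{\ell+1}^2)\le e^\theta x_{\ell+1}.
\]
As $(1-\theta)^{-1}\le e^{2\theta}$, in both cases $x_\ell\le e^{3\theta}(x_{\ell+1}+\tau)$. Iterating yields
\[
x_\ell\le e^{3\theta L}(x_L+L\tau)\le3(x_L+L\tau).
\]
Substituting this into~\eqref{eq:pm} and then into~\eqref{eq:tele} proves the claim.
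\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
The algorithm uses $Lm$ samples per pair, and by Lemma~\ref{lem:progress} it makes at most $T+1$ oracle calls. Its output $\pi$ is a $\xi$-NE of $\tG$. It remains to prove~\eqref{eq:cert} on the event of Lemma~\ref{lem:last}.

Fix $z$ and $i$, and write $p=P_z$ and $f=f_{z,i}$. Lemmas~\ref{lem:last} and~\ref{lem:telescope} give
\[
|p(f)|\le(6L+1)\,p(f^2)+(4L^2+3L+1)\tau\le7L\,p(f^2)+8L^2\tau .
\]
Let $\Delta=P_z(V_i)-\tP_z(V_i)$. Then $p(f)=\beta\Delta$ and $p(f^2)=\beta^2(\Var_p(V_i)+\Delta^2)$. By~\eqref{eq:params}, $7L\beta=\kappa/2$ and $8L^2\tau/\beta=\xi/2$. Dividing by $\beta$ gives
\[
|\Delta|\le\frac\kappa2\Var_p(V_i)+\frac\kappa2\Delta^2+\frac\xi2 .
\]
Finally, $\kappa|\Delta|\le\kappa H\le1$, so the middle term is at most $|\Delta|/2$. Rearranging gives~\eqref{eq:cert}.
\end{proof}

\section{From certificates to equilibria}\label{sec:equilibria}

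We now prove Theorems~\ref{thm:discounted} and~\ref{thm:average}. We first express the equilibrium condition as a one-step inequality, and then sum the errors allowed by~\eqref{eq:cert} along a trajectory.

\subsection{Bounding the gain from a deviation}

\begin{lemma}[One-state deviations, cf.~\cite{JMS23}]\label{lem:onestep}
Let $\pi$ be a $\xi$-NE of $\tG$ with values $V_1,\dots,V_n$. Every $i$-deviation $\sigma$ satisfies $r_i^\sigma+\gamma\tP^\sigma V_i\le V_i+\xi$.
\end{lemma}

\begin{proof}
Fix a state $s$, and let $d$ be the $s$-th entry of $r_i^\sigma+\gamma\tP^\sigma V_i-V_i$. Let $\sigma'$ agree with $\sigma$ at $s$ and with $\pi$ elsewhere. Then $r_i^{\sigma'}+\gamma\tP^{\sigma'}V_i-V_i=d\,\mathbf e_s$, where $\mathbf e_s$ is the indicator of $s$. So the value of $\sigma'$ in $\tG$ is $V_i+d\,(I-\gamma\tP^{\sigma'})^{-1}\mathbf e_s$. The diagonal entries of this inverse are at least one, so $d>\xi$ would contradict the $\xi$-NE property at $s$.
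\end{proof}

\begin{lemma}[Total variance]\label{lem:variance}
Let $(\tP,\pi)$ be a $(\kappa,\xi)$-certificate with $\kappa\le1/(4H)$ and $\xi\le1/2$. Fix a player $i$, let $V$ be her value under $\pi$ in $\tG$, and let $b=\spn(V)$. Then, for every $i$-deviation $\sigma$, the values in the true game satisfy
\[
V_i^\sigma-V\le12\kappa bH+2\xi H\qquad\text{and}\qquad|V_i^\pi-V|\le12\kappa bH+\xi H .
\]
\end{lemma}

\begin{proof}
Let $Q=P^\sigma$ and $Z(s)=\gamma\Var_{Q(s,\cdot)}(V)$. The variance under a mixture is at least the average of the variances under its components. So averaging~\eqref{eq:cert} over joint actions gives $\gamma|QV-\tP^\sigma V|\le\kappa Z+\xi$. With Lemma~\ref{lem:onestep} we obtain
\begin{equation}\label{eq:residual}
r_i^\sigma+\gamma QV-V\le\kappa Z+2\xi,\qquad\text{and}\qquad|r_i^\sigma+\gamma QV-V|\le\kappa Z+\xi\ \text{ if }\sigma=\pi .
\end{equation}

Let $U=V-\min V$, so that $0\le U\le b$, and let $D=U-\gamma QU$. Since $r_i^\sigma\ge0$ and $(1-\gamma)\min V\le1$, inequality~\eqref{eq:residual} gives
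\[
D=V-\gamma QV-(1-\gamma)\min V\ge-\kappa Z-2 .
\]
Using this and $0\le U+\gamma QU\le2b$, we get
\begin{align*}
Z&=\gamma Q(U^2)-\gamma(QU)^2\le\gamma Q(U^2)-(\gamma QU)^2\\
&=\gamma Q(U^2)-U^2+(U+\gamma QU)\,D\\
&\le\gamma Q(U^2)-U^2+2b\,(D+\kappa Z+2).
\end{align*}
The matrix $G=(I-\gamma Q)^{-1}$ is nonnegative and has row sums $H$. Applying it to both sides gives
\[
GZ\le-U^2+2b\,(U+\kappa GZ+2H)\le6bH+\tfrac12GZ,
\]
because $b\le H$ and $2b\kappa\le1/2$. Hence $GZ\le12bH$. Since $V_i^\sigma-V=G(r_i^\sigma+\gamma QV-V)$, both claims follow from~\eqref{eq:residual}.
\end{proof}

\subsection{Discounted and average-reward games}

\begin{proof}[Proof of Theorem~\ref{thm:discounted}]
Apply Theorem~\ref{thm:cert} with
\[
\kappa=\frac{\eps}{100BH},\qquad \xi=\frac{\eps}{6H}.
\]
Since $\eps\le B\le H$, these satisfy the hypotheses of Theorem~\ref{thm:cert} and Lemma~\ref{lem:variance}. Moreover $1/(\kappa\xi)=600BH^2/\eps^2$, which gives the stated numbers of samples and oracle calls.

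Suppose the output is a certificate, and fix a player $i$. The hypothesis game need not have the span bound $B$, so we first bound $b=\spn(V)$. The second inequality of Lemma~\ref{lem:variance} gives
\[
b\le\spn(V_i^\pi)+24\kappa bH+2\xi H\le B+0.24\,b+B/3 ,
\]
and hence $b\le2B$. Adding the two inequalities of Lemma~\ref{lem:variance}, every $i$-deviation $\sigma$ satisfies
\[
V_i^\sigma-V_i^\pi\le24\kappa bH+3\xi H\le0.48\,\eps+0.5\,\eps\le\eps .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
Put $B=2\tmix$, and choose $\gamma$ so that $H=3B/\eps$. Let $\sigma$ be any stationary strategy. Multiplying a vector by $P^\sigma$ does not increase its span, and multiplying by $(P^\sigma)^{\tmix}$ at least halves it. Thus
\[
\spn(V_i^\sigma)\le\sum_{t\ge0}2^{-\lfloor t/\tmix\rfloor}=B ,
\]
so $B$ is a span bound for the discounted game. If $q$ is the stationary distribution of $P^\sigma$, then $\rho_i^\sigma=q(r_i^\sigma)=q(V_i^\sigma)/H$. Therefore $|\rho_i^\sigma-V_i^\sigma(s)/H|\le B/H$ for every state $s$.

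Apply Theorem~\ref{thm:discounted} with accuracy $B$. It uses $\tO(KH^2/B)=\tO(K\tmix/\eps^2)$ samples. When it succeeds, every $i$-deviation $\sigma$ from its output $\pi$ has $\rho_i^\sigma-\rho_i^\pi\le3B/H=\eps$.
\end{proof}

\paragraph{Unknown rewards.}
Suppose the simulator returns random rewards in $[0,1]$ with unknown means. By Hoeffding's inequality, $O(H^2\eps^{-2}\log(2nK/\delta))$ additional samples per pair estimate all means to within $\eps/(4H)$. This changes every value by at most $\eps/4$, so $\min\{2B,H\}$ is a span bound for the game with estimated rewards. An $\eps/2$-NE of that game is an $\eps$-NE of the true game. Both theorems thus hold with the same rates.

\section{Lower bounds}\label{sec:lower}

\subsection{Optimality of the discounted rate}

The following bound is essentially that of~\cite{AMK13}. We include a proof that covers the output of a strategy and all $\eps\le H/128$.

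\begin{proposition}\label{prop:lower}
Let $\gamma\ge1/2$, $0<\eps\le H/128$, $A\ge2$ and $N\ge n$. Suppose an algorithm returns a stationary $\eps$-NE with probability at least $3/4$ in every turn-based $n$-player game with $S=N+1$ and $K=NA+1$. Then on some such game it uses $\Omega(KH^3/\eps^2)$ samples in expectation.
\end{proposition}

\begin{proof}
Take states $1,\dots,N$, each with $A$ actions, and an absorbing sink without rewards. Assign the $N$ states to the players arbitrarily. At state $s$ its owner receives reward $1$, and action $a$ stays at $s$ with probability $p_{s,a}$ and otherwise moves to the sink.

Put $\Delta=32\eps/H^2\le1/(4H)$. In the game $\calG_0$, let $p_{s,1}=\gamma+\Delta$ and $p_{s,a}=\gamma$ for $a\ne1$. For $a\ne1$, the game $\calG_{s,a}$ differs from $\calG_0$ only in that $p_{s,a}=\gamma+2\Delta$.

A policy that stays at $s$ with probability $p\ge\gamma$ has value $1/(1-\gamma p)$ there, and $1-\gamma p\le2/H$. So falling short of the best staying probability by $\Delta/2$ loses at least $\gamma(\Delta/2)(H/2)^2\ge2\eps$. Hence an $\eps$-NE plays action $1$ at $s$ with probability more than $1/2$ in $\calG_0$, and with probability at most $1/2$ in $\calG_{s,a}$.

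One sample from $(s,a)$ has relative entropy at most
\[
\frac{4\Delta^2}{(\gamma+2\Delta)(1-\gamma-2\Delta)}\le16\Delta^2H=\frac{2^{14}\eps^2}{H^3}
\]
between $\calG_0$ and $\calG_{s,a}$. By the chain rule and data processing (see~\cite[Lemma 1]{KCG16}), this quantity times the expected number of samples from $(s,a)$ in $\calG_0$ is at least the relative entropy between Bernoulli distributions with means $3/4$ and $1/4$. The latter is $\frac12\ln3>\frac12$. Summing over the $N(A-1)\ge K/3$ choices of $(s,a)$ completes the proof.
\end{proof}

\subsection{Failure of the plug-in method}

The \emph{empirical game} replaces each $P_z$ by the empirical distribution of $m$ samples.

\begin{proposition}\label{prop:plugin}
For every $N\ge4$ there are turn-based games with $\gamma=1/2$, $\Theta(N)$ states and at most two actions per state for which the following hold, for every $1\le m\le N/4$ and every outcome of the samples.
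\begin{enumerate}
\item[(a)] With two players, the empirical game has a pure $0$-NE that is not an $\eps$-NE of the true game for any $\eps<1/32$.
\item[(b)] With $N+1$ players, the empirical game has a unique stationary $0$-NE, and it is not an $\eps$-NE of the true game for any $\eps<1/8$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each game has an absorbing sink, and unspecified rewards are zero. Exactly one pair has a random transition, which is uniform on states $x_1,\dots,x_N$. Let $J\subseteq[N]$ index the states that appear among the $m$ samples of this pair, so $|J|\le N/4$. Recall that a stationary strategy is a $0$-NE exactly when every action it uses is optimal for the one-step lookahead~\cite{Put94}.

\emph{(a)} Player $1$ controls a root state and the states $x_j$, and player $2$ controls states $y_j$. At $x_j$ or $y_j$, the owner can \emph{pass} to the other of these two states, or \emph{quit} to the sink. Quitting pays $1/4$ to the quitter and $1$ to the other player. At the root, player $1$ can take $3/16$ and move to the sink, or \emph{enter}, which moves to a uniformly random $x_j$.

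On $\{x_j,y_j\}$, it is an equilibrium for either player to quit while the other passes. Indeed, the quitter gets $1/4$ rather than $1/16$, and the passer gets $1/2$ rather than $1/4$. Let player $1$ be the quitter for $j\in J$, and player $2$ for $j\notin J$. The value of player $1$ at $x_j$ is then $1/4$ for $j\in J$ and $1/2$ otherwise.

In the empirical game entering is worth $1/8$, so taking $3/16$ completes a $0$-NE. In the true game entering is worth at least $\frac12(\frac14\cdot\frac14+\frac34\cdot\frac12)=\frac7{32}$, a gain of at least $1/32$.

\emph{(b)} The players are $0,1,\dots,N$. At a root state, player $0$ can take $1/16$ and move to the sink, or move to a state $c$. State $c$ has a single action, which moves to a uniformly random $x_j$. At $x_j$, player $j$ can \emph{return} to $c$ with reward $1/2$, or \emph{exit} to the sink with reward $1/2+1/(4N)$. Exiting also pays $1$ to player $0$.

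Consider any stationary $0$-NE of the empirical game. If $j\notin J$, then $x_j$ is unreachable from $c$. So player $j$ has value zero at $c$ and strictly prefers to exit. If $j\in J$, her value at $c$ is at least $\frac12\cdot\frac1m\cdot\frac12\ge\frac1N$. Returning is then worth at least $1/2+1/(2N)$, so she strictly prefers to return. Hence player $0$ has value zero at $c$ and takes $1/16$. This determines the equilibrium.

In the true game, under the same strategy, moving to $c$ gives player $0$ at least $\gamma^2(1-|J|/N)\ge3/16$, a gain of at least $1/8$.
\end{proof}

In part (a), the numbers of players and actions and the discount factor are constants. So for constant $\eps$ the guarantee stated in~\cite{SSM23} would require only polylogarithmically many samples per pair, whereas $\Omega(S)$ are needed. (To give both players two actions at every state, as in that paper, duplicate the actions and take $m\le N/8$.) Part (b) shows that, when there are many players, no rule for selecting among the equilibria of the empirical game can repair the method.

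\end{document}
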